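\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A short proof of the quantitative Alexandrov theorem]{A short proof of the quantitative Alexandrov theorem and its application to the volume preserving mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Julin and Niinikoski proved that a set in $\R^{n+1}$ whose mean curvature is almost constant in $L^n$ is uniformly close to a union of disjoint equal balls. We give a short and elementary proof, based on one volume inequality for the normal map and a packing argument. It needs neither the Michael--Simon inequality nor Topping's diameter bound, and it improves the exponent from $(n+2)^{-3}$ to $2/((n+2)(3n+2))$. We also give a short derivation of their description of the volume preserving flat flow at large times in $\R^2$ and $\R^3$.
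\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this article is to give a simple proof of the geometric estimate behind the long time analysis of the volume preserving mean curvature flow in \cite{JN}. In this flow the boundaries of sets $E_t\subset\R^{n+1}$ move with normal velocity
\begin{equation}\label{flow}
V_t=\bar H_{E_t}-H_{E_t},
\end{equation}
where $H_{E_t}$ is the mean curvature and $\bar H_{E_t}$ is its average over $\pa E_t$. Convex sets \cite{Hu} and sets close to a ball \cite{ES} evolve smoothly and converge to a ball. Other sets may become singular. A weak solution for all times, the flat flow, was constructed by Mugnai--Seis--Spadaro \cite{MSS} with the time discretization of \cite{ATW,LS}. We recall it in Section \ref{sec flow}.

For a fixed time step, Morini--Ponsiglione--Spadaro \cite{MPS} showed that the discrete flow converges to a union of equal balls. For the flat flow itself Julin--Niinikoski \cite{JN} obtained the following result. Here $\omega_{n+1}$ is the volume of the unit ball and $d_A$ is the distance from a set $A$.

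\begin{theorem}\label{thm flow}
Let $n\le2$ and let $(E_t)_{t\ge0}$ be a flat flow of \eqref{flow} whose initial set $E_0\subset\R^{n+1}$ is bounded, has finite perimeter and has volume $\omega_{n+1}$. Then there is $N\in\N$ with the following property. Given $\eps>0$, for every sufficiently large $t$ there is a union $F_t$ of $N$ disjoint open balls of radius $N^{-1/(n+1)}$ such that $\sup_{\pa E_t}d_{\pa F_t}\le\eps$.
\end{theorem}

Convergence to a fixed limit, with an exponential rate, was later proved in the plane in \cite{JMPS}. For $\R^3$ see \cite{JMOS}.

\subsection*{Quantitative Alexandrov theorem}

Along the flow the mean curvature is close to a constant in $L^2$ at most times. The main result of \cite{JN}, Theorem 1.2 there, turns this into information on the shape of the set. We prove it in the following form.

\begin{theorem}\label{thm main}
Let $n\ge1$, $C_0>0$ and
\[
q=\frac{2}{(n+2)(3n+2)}.
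\]
There are positive constants $C$ and $\delta$, depending only on $C_0$ and $n$, with the following property. Let $E\subset\R^{n+1}$ be a $C^2$-regular set with $P(E)\le C_0$ and $1/C_0\le|E|<\infty$, let $\lambda\in\R$, and assume that
\[
\|H_E-\lambda\|_{L^n(\pa E)}\le\eps\le\delta .
\]
Then $1/C\le\lambda\le C$. Moreover, with $R=n/\lambda$, there are $N\le C$ points $x_1,\dots,x_N$ such that $|x_i-x_j|\ge2R$ for $i\ne j$,
\begin{equation}\label{inclusions}
\bigcup_{i=1}^N B_{R-C\eps^q}(x_i)\subset E\subset\bigcup_{i=1}^N\overline B_{R+C\eps^q}(x_i)
\end{equation}
and
\begin{equation}\label{perimeter}
\big|P(E)-N(n+1)\omega_{n+1}R^n\big|\le C\eps^q .
\end{equation}
In particular, $F=\bigcup_{i=1}^NB_R(x_i)$ satisfies $d_{\pa F}\le C\eps^q$ on $\pa E\cup(E\Delta F)$.
\end{theorem}

The exponent in \cite{JN} is $(n+2)^{-3}$, which is smaller than $q$ for every $n$. We do not claim that $q$ is optimal. The condition $|E|<\infty$ is implicit in \cite{JN} and excludes, for instance, the complement of a ball.

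The first quantitative result allowing several balls is due to Ciraolo--Maggi \cite{CM}, who assume that the mean curvature is uniformly close to a constant. Delgadino--Maggi \cite{DM} treat constant mean curvature for sets of finite perimeter. After \cite{JN}, Jia--Zhang \cite{JZ} extended its method to capillary hypersurfaces. Poggesi \cite{Po} found a different approach through the torsion function, which needs only an $L^1$-deviation. His constants depend on a pointwise lower bound for $H_E$, and his distance estimate bounds $d_{\pa E}$ on $\pa F$, so his result does not contain Theorem \ref{thm main}.

\subsection*{Outline of the proof of Theorem \ref{thm main}}

Every point of $\R^{n+1}$ lies on the normal line through a nearest point of $\pa E$. As in the work of Heintze--Karcher \cite{HK} and Montiel--Ros \cite{MR}, the area formula therefore bounds the volume of a set $U$ by the area of the nearest points of $U$. We state this once, for arbitrary $U$, in Lemma \ref{lem tube}, and apply it to three kinds of sets. A large ball with $E$ removed gives the lower bound for $\lambda$. A small ball gives a density estimate, and with it a bound for the diameters of the components of $E$. The sets $\{u>r\}$, where $u$ is the distance from $\pa E$ counted positive in $E$, give the upper bound for $\lambda$. After scaling to $R=1$ they also give
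\begin{equation}\label{outline}
|\{u>r\}|\le|E|(1-r)^{n+1}+C\eps
\end{equation}
and show that most of $\pa E$ is touched from inside by balls of radius almost one.

The rest is a packing argument. For a small $\rho$ we take a maximal $2\rho$-separated set $x_1,\dots,x_N$ in $\{u\ge1-\rho^2\}$. The balls $B_\rho(x_i)$ are disjoint, so \eqref{outline} gives $N\omega_{n+1}\le|E|+C\rho$. On the other hand, the balls $B_{1+C\rho}(x_i)$ cover $E$ by the density estimate. The unit balls $B_1(x_i)$ thus have barely enough volume to cover $E$, and they must be almost disjoint.

Several ideas come from \cite{JN}: to look for the centers in a deep level set of $u$, to pass from area to distance by a density estimate, and to bound overlaps by volume. The two estimates of Proposition \ref{prop MR} are also among those of \cite[Proposition 3.3]{JN}, and we reprove them in a few lines. What is new is the packing argument, together with the observation that upper bounds for volumes are then all that is needed. We do not track the deficits in the Montiel--Ros argument, we need no lower volume bounds for the level sets or their Minkowski sums, and we never have to show that a level set splits into clusters. The inequalities of Michael--Simon \cite{MiSi} and Topping \cite{To} are not used, and neither is Alexandrov's theorem, which is the case $\eps=0$. We take for granted only the area formula, the divergence theorems and the isoperimetric inequality, see \cite{Ma}.

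\section{Notation and preliminary results}\label{sec prel}

We write $B_r(x)$ for the open ball and $a_+=\max\{a,0\}$. A set $E\subset\R^{n+1}$ is $C^2$-regular if it is open and, near each boundary point, is the subgraph of a $C^2$-function in suitable coordinates. Its perimeter is $P(E)=\Ha^n(\pa E)$ and its outer unit normal is $\nu$. The principal curvatures $k_1,\dots,k_n$ are positive for balls, and $H_E=k_1+\dots+k_n$. If $E$ is bounded, the divergence theorems in $E$ and on $\pa E$ give
\begin{equation}\label{div}
\lambda\int_E\Div X\,dx=\int_{\pa E}\Div_\tau X\,d\Ha^n+\int_{\pa E}(\lambda-H_E)\la X,\nu\ra\,d\Ha^n
\end{equation}
for every $\lambda\in\R$ and every $C^1$ vector field $X$, where $\Div_\tau$ is the tangential divergence.

In this section and the next, $E$, $\lambda$ and $\eps$ satisfy the assumptions of Theorem \ref{thm main}. The constant $C$ may change from line to line, and $\delta\le1$ is decreased finitely many times. Both depend only on $C_0$ and $n$.

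Let $\bar d_E$ be the signed distance from $\pa E$, negative in $E$, and put $u=-\bar d_E$. This function is $1$-Lipschitz. The isoperimetric inequality gives $|E|\le C$, and hence
\[
M:=\sup u\le C .
\]
We call a nearest point of $\pa E$ to $z$ a \emph{foot} of $z$, and we define
\[
\Gamma_t=\{x\in\pa E: u(x-t\nu(x))=t\},\qquad t\in\R .
\]
If $x$ is a foot of $z$ and $t=u(z)$, then $z=x-t\nu(x)$ and $x\in\Gamma_t$. For $t>0$ the set $\Gamma_t$ consists of the points at which a ball of radius $t$ contained in $E$ touches $\pa E$. In particular $\Gamma_t\subset\Gamma_r$ for $0\le r\le t$.

The following lemma is the computation of \cite{HK,MR}, localized to an arbitrary set.

\begin{lemma}\label{lem tube}
Let $U\subset\R^{n+1}$ and $A\subset\pa E$ be Borel sets such that every point of $U$ has a foot in $A$. If $I$ is an interval containing $u(U)$, then
\[
|U|\le\int_I\Big(\big(1-\tfrac{\lambda t}{n}\big)_+\,\Ha^n(A\cap\Gamma_t)^{1/n}+|t|\,\eps\Big)^n dt .
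\]
\end{lemma}

\begin{proof}
The set $U$ lies in the image of the Borel set $\{(x,t)\in A\times I:x\in\Gamma_t\}$ under the $C^1$-map $(x,t)\mapsto x-t\nu(x)$, whose Jacobian is $\prod_i|1-tk_i(x)|$. Let $x\in\Gamma_t$ and $z=x-t\nu(x)$. The function $y\mapsto|y-z|^2/2$ on $\pa E$ has a minimum at $x$, so the eigenvalues $1-tk_i(x)$ of its Hessian are non-negative. By the arithmetic-geometric mean inequality,
\[
\Big(\prod_{i=1}^n|1-tk_i|\Big)^{1/n}\le1-\frac{tH_E}{n}\le\Big(1-\frac{\lambda t}{n}\Big)_++|t|\,|H_E-\lambda|\qquad\text{on }\Gamma_t .
\]
The claim follows from the area formula, Fubini's theorem and the triangle inequality in $L^n(A\cap\Gamma_t)$.
\end{proof}

We first bound $\lambda$. The argument for the lower bound is a known way to prove Willmore-type inequalities, see for instance the proof of \cite[Theorem 6.1]{Br}.

\begin{lemma}\label{lem lambda}
We have $1/C\le\lambda\le C$. Moreover, for $0\le r\le R=n/\lambda$,
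\begin{equation}\label{level}
|\{u>r\}|\le\int_r^R\Big(1-\frac tR\Big)^n\Ha^n(\Gamma_t)\,dt+C\eps .
\end{equation}
\end{lemma}

\begin{proof}
Fix $z\in\pa E$. Lemma \ref{lem tube} with $U=B_L(z)\setminus E$, $A=\pa E$ and $I=[-L,0]$ gives
\[
\omega_{n+1}L^{n+1}-|E|\le L\big((1+\lambda_+L)\,C_0^{1/n}+L\eps\big)^n .
\]
Dividing by $L^{n+1}$ and letting $L\to\infty$, we get $\omega_{n+1}^{1/n}\le\lambda_+C_0^{1/n}+\eps$. Hence $\lambda\ge1/C$ if $\delta$ is small.

Next take $U=\{u>r\}$, $A=\pa E$ and $I=(r,M]$. Since $\lambda>0$, the two terms in the bracket in Lemma \ref{lem tube} are at most $C$ and $C\eps$. Expanding the power gives \eqref{level}. For $r=0$ this implies $1/C_0\le|E|\le C_0R+C\eps$. Hence $R\ge1/C$ if $\delta$ is small.
\end{proof}

Part (i) of the next lemma is our density estimate. It is in the spirit of the measure estimates for contact sets in the Alexandrov--Bakelman--Pucci method, see \cite{Sa}. Part (ii) is Minkowski's formula with an error term.

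\begin{lemma}\label{lem density}
\leavevmode
\begin{itemize}
\item[(i)] Let $z\in\overline E$ and $0<\eta\le1$. If every point of $B_\eta(z)$ has a foot in the Borel set $A\subset\pa E$, then $\eta\le C\big(\Ha^n(A)^{1/n}+\eps\big)$.
\item[(ii)] The set $E$ is bounded and $\big|nP(E)-(n+1)\lambda|E|\big|\le C\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $U=B_\eta(z)$ and $I=(u(z)-\eta,u(z)+\eta)$ in Lemma \ref{lem tube}. Since $0<\lambda\le C$ and $|t|\le M+1$ on $I$, we obtain $\omega_{n+1}\eta^{n+1}\le C\eta\,(\Ha^n(A)^{1/n}+\eps)^n$. This is (i).

If $z\in\pa E$, the feet of the points of $B_1(z)$ lie in $B_2(z)$. So (i) gives $\Ha^n(\pa E\cap B_2(z))\ge1/C$ if $\delta$ is small. A subset of $\pa E$ with mutual distances at least $4$ therefore has at most $C$ points. The balls of radius $M+4$ around the points of a maximal such subset cover $E$. Thus $E$ is bounded and each of its components $G$ has diameter at most $C$. Applying \eqref{div} to $G$, with $X(x)=x-p$ for some $p\in G$, we get
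\[
\big|nP(G)-(n+1)\lambda|G|\big|\le C\int_{\pa G}|H_E-\lambda|\,d\Ha^n .
\]
Summing over the components and using H\"older's inequality proves (ii).
\end{proof}

The last lemma makes almost disjoint balls disjoint.

\begin{lemma}\label{lem push}
Given distinct points $x_1,\dots,x_N\in\R^{n+1}$ and $a>0$, there are points $y_1,\dots,y_N$ with $|y_i-x_i|\le Na$ and $|y_i-y_j|\ge|x_i-x_j|+2a$ for $i\ne j$.
\end{lemma}

\begin{proof}
Let $g(v)=v/|v|$, with $g(0)=0$, and put $y_i=x_i+a\sum_lg(x_i-x_l)$. For $e=g(x_i-x_j)$ we have
\[
\la y_i-y_j,e\ra=|x_i-x_j|+a\sum_{l=1}^N\la g(x_i-x_l)-g(x_j-x_l),e\ra .
\]
Every term of the sum is non-negative, because $\la g(v)-g(w),v-w\ra\ge0$ for all $v,w$. The terms $l=i$ and $l=j$ equal one.
\end{proof}

\section{Quantitative Alexandrov theorem}

Replacing $E$ by $R^{-1}E$ and $\lambda$ by $R\lambda$ does not change $\|H_E-\lambda\|_{L^n(\pa E)}$, and $1/C\le R\le C$ by Lemma \ref{lem lambda}. At the cost of enlarging $C_0$, we may thus assume in this section that
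\[
R=1,\qquad\lambda=n .
\]
Lemma \ref{lem density} (ii) then reads
\begin{equation}\label{minkowski}
\big|P(E)-(n+1)|E|\big|\le C\eps .
\end{equation}

\subsection{Montiel--Ros argument}

\begin{proposition}\label{prop MR}
For $0<r<1$ we have
\begin{align}
|\{u>r\}|&\le|E|(1-r)^{n+1}+C\eps,\label{volume}\\
\Ha^n(\pa E\setminus\Gamma_r)&\le C\eps\,(1-r)^{-(n+1)}.\label{bad}
\end{align}
\end{proposition}

\begin{proof}
For \eqref{volume}, insert $\Ha^n(\Gamma_t)\le P(E)\le(n+1)|E|+C\eps$ in \eqref{level}. For \eqref{bad}, we use in turn the monotonicity of $\Gamma_t$, the case $r=0$ of \eqref{level}, and \eqref{minkowski}:
\begin{align*}
\frac{(1-r)^{n+1}}{n+1}\,\Ha^n(\pa E\setminus\Gamma_r)&\le\int_0^1(1-t)^n\big(P(E)-\Ha^n(\Gamma_t)\big)\,dt\\
&\le\frac{P(E)}{n+1}-|E|+C\eps\le C\eps .\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thm main}}

\begin{proof}
Assume first that $\eps>0$, and set
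\[
\rho=\eps^{\frac1{3n+2}},\qquad r=1-\rho^2,\qquad K=\{u\ge r\}.
\]
With this choice \eqref{bad} becomes $\Ha^n(\pa E\setminus\Gamma_r)\le C\rho^n$.

\medskip
\noindent\textbf{Step 1:} \emph{Every point of $E$ is within distance $1+C\rho$ of a point of $K$.}

Suppose that $z\in E$, $0<\eta\le1$ and $B_{1+2\eta}(z)\cap K=\emptyset$. Let $w\in B_\eta(z)$ and let $x$ be a foot of $w$, so that $w=x-t\nu(x)$ with $t=u(w)$. We have $t>-\eta$ because $u(z)>0$, and $t<r$ because $w\notin K$. The point $x-r\nu(x)$ is at distance $r-t<1+\eta$ from $w$. It therefore lies in $B_{1+2\eta}(z)$ and not in $K$, which shows that $x\notin\Gamma_r$.

Lemma \ref{lem density} (i) with $A=\pa E\setminus\Gamma_r$ now gives $\eta\le C_1\rho$, where $C_1=C_1(C_0,n)$. If $\delta$ is small, then $2C_1\rho\le1$, and the choice $\eta=2C_1\rho$ leads to a contradiction. So $B_{1+4C_1\rho}(z)$ meets $K$ for every $z\in E$. In particular, $K$ is not empty.

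\medskip
\noindent\textbf{Step 2:} \emph{Packing.}

Choose a maximal family $x_1,\dots,x_N$ in the compact set $K$ with mutual distances at least $2\rho$. The balls $B_{2\rho}(x_i)$ cover $K$, so the definition of $K$ and Step 1 give
\begin{equation}\label{cover}
\bigcup_{i=1}^NB_{1-\rho^2}(x_i)\subset E\subset\bigcup_{i=1}^NB_{1+C\rho}(x_i).
\end{equation}
The balls $B_\rho(x_i)$ are disjoint and lie in $\{u>1-\rho-\rho^2\}$. By \eqref{volume},
\[
N\omega_{n+1}\rho^{n+1}\le|E|(\rho+\rho^2)^{n+1}+C\rho^{3n+2}.
\]
Hence $N\omega_{n+1}\le|E|+C\rho$, and in particular $N\le C$. Together with \eqref{cover} this yields
\begin{equation}\label{squeeze}
N\omega_{n+1}-C\rho\le|E|\le\Big|\bigcup_{i=1}^NB_1(x_i)\Big|+C\rho\le N\omega_{n+1}+C\rho .
\end{equation}
Since $\rho\le\rho^{2/(n+2)}=\eps^q$, the perimeter estimate \eqref{perimeter} follows from \eqref{squeeze} and \eqref{minkowski}.

\medskip
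\noindent\textbf{Step 3:} \emph{Separating the balls.}

By \eqref{squeeze} we have $|B_1(x_i)\cap B_1(x_j)|\le C\rho$ for $i\ne j$. If $|x_i-x_j|=2-2a$ with $0<a<1$, this intersection contains a cone of height $a$ over an $n$-dimensional disk of radius $\sqrt a$. Thus $a^{(n+2)/2}\le C\rho$, and we conclude that
\[
|x_i-x_j|\ge2-C\eps^q\qquad\text{for all }i\ne j .
\]
By Lemma \ref{lem push} we can move each $x_i$ by at most $C\eps^q$ so that all mutual distances become at least $2$. For the new centers, \eqref{cover} implies \eqref{inclusions}.

If $\eps=0$, the above applies with every $\eps'\in(0,\delta]$ in place of $\eps$. There are at most $C$ centers and they stay in a bounded set, so we obtain \eqref{inclusions} and \eqref{perimeter} by letting $\eps'\to0$ along a subsequence.

Finally, by \eqref{inclusions} a point of $\pa E\cup(E\Delta F)$ lies in one of the larger balls and in none of the smaller ones. It is therefore within $C\eps^q$ of one of the spheres $\pa B_1(x_i)$. These spheres form $\pa F$, because the balls $B_1(x_i)$ are disjoint.
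\end{proof}

\section{Asymptotic behavior of the volume preserving mean curvature flow}\label{sec flow}

The proof of Theorem \ref{thm main} is complete, and we now deduce Theorem \ref{thm flow} from it. The strategy is that of \cite[Section 4]{JN}, shortened by selecting the good times with Fatou's lemma. From now on $n\le2$, the set $E_0$ is as in Theorem \ref{thm flow}, and constants depend only on $n$ and $E_0$.

For small $h>0$ put $E^h_0=E_0$, and for $k\ge1$ let $E^h_k$ be a minimizer of
\[
E\mapsto P(E)+\frac1h\int_E\bar d_{E^h_{k-1}}\,dx+\frac1{\sqrt h}\big||E|-\omega_{n+1}\big| .
\]
A flat flow is a family $(E_t)_{t\ge0}$ such that $|E^h_{\lfloor t/h\rfloor}\Delta E_t|\to0$ for every $t>0$ along some fixed sequence $h\to0$. As in \cite{JN}, the boundary of a set of finite perimeter means the support of its perimeter measure.

\subsection{Preliminary results}

We use the following basic properties of the scheme, proved in \cite[Section 3]{MSS}.

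\begin{proposition}\label{prop MSS}
For $k\ge1$ the sets $E^h_k$ may be taken bounded and $C^2$-regular, and the following hold.
\begin{itemize}
\item[(i)] The energy $e^h_k=P(E^h_k)+h^{-1/2}\big||E^h_k|-\omega_{n+1}\big|$ is non-increasing in $k$ and at most $P(E_0)$.
\item[(ii)] There is $\lambda^h_k\in\R$ such that $\bar d_{E^h_{k-1}}=h(\lambda^h_k-H_{E^h_k})$ on $\pa E^h_k$. If $|E^h_k|\ne\omega_{n+1}$, then $|\lambda^h_k|=h^{-1/2}$.
\item[(iii)] $d_{\pa E^h_{k-1}}\le C\sqrt h$ on the closure of $E^h_k\Delta E^h_{k-1}$.
\item[(iv)] $|E^h_k\Delta E^h_j|\le C\sqrt{(k-j)h}$ for $1\le j\le k$.
\item[(v)] The numbers $D^h_k=\|H_{E^h_k}-\lambda^h_k\|^2_{L^2(\pa E^h_k)}$ satisfy $h\sum_{k\ge2}D^h_k\le C$.
\end{itemize}
\end{proposition}

The next lemma is a version of the comparison with balls in \cite[Lemma 4.3]{JN}.

\begin{lemma}\label{lem barrier}
There is a constant $C_2$ such that, if $1\le j\le k$, $0<\beta\le1$ and
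\[
C_2\,h\sum_{m=j+1}^k(1+|\lambda^h_m|)<\beta^2,
\]
then $d_{\pa E^h_j}<\beta$ on $E^h_k\Delta E^h_j$.
\end{lemma}

\begin{proof}
Let $d_{\pa E^h_j}(y)\ge\beta$, and suppose first that $y\in E^h_j$. Put $r_m=\min\{\beta,\dist(y,\R^{n+1}\setminus E^h_m)\}$, so that $r_j=\beta$. Suppose that $a=r_{m-1}-r_m>0$ for some $m>j$. Then there is $x\notin E^h_m$ with $|x-y|=r_m$, and $\bar d_{E^h_{m-1}}(x)\le-a$. By Proposition \ref{prop MSS} (iii), $a\le C\sqrt h$. If $r_m>0$, the ball $B_{r_m}(y)$ touches $\pa E^h_m$ from inside at $x$. Thus $H_{E^h_m}(x)\le n/r_m$, and (ii) gives $ar_m\le h(n+|\lambda^h_m|)$. This also holds if $r_m=0$. Hence
\[
r_{m-1}^2-r_m^2=a^2+2ar_m\le C_2h(1+|\lambda^h_m|).
\]
The same bound is trivial if $a\le0$. Summing over $m$ gives $r_k>0$, that is, $y\in E^h_k$.

If $y\notin E^h_j$, we argue in the same way with the sets $\R^{n+1}\setminus\overline{E^h_m}$, which satisfy the equation in (ii) with $-\lambda^h_m$, and obtain $y\notin E^h_k$.
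\end{proof}

\subsection{Proof of Theorem \ref{thm flow}}

\begin{proof}
The labels (i)--(v) refer to Proposition \ref{prop MSS}. By (i) and Helly's selection theorem, we may assume that $e^h_{\lfloor s/h\rfloor}\to e(s)$ for every $s\ge1$. The function $e$ is non-increasing and has a limit $e_\infty$ at infinity. By (v) and Fatou's lemma, $D(s)=\liminf_{h\to0}D^h_{\lfloor s/h\rfloor}$ is integrable on $(1,\infty)$.

Fix a small $\sigma>0$ and put $\eta=\sigma^{q/2}$. For every sufficiently large $t$ there is $s\in(t-\sigma,t)$ with $D(s)<\sigma$ and $|e(s)-e_\infty|<\sigma$. Fix such $t$ and $s$, and write $j=\lfloor s/h\rfloor$ and $k=\lfloor t/h\rfloor$. Along a subsequence $h\to0$ we have
\[
D^h_j<\sigma,\qquad|e^h_j-e_\infty|<\sigma,\qquad(k-j)h\le2\sigma,\qquad|E^h_j|\ge\omega_{n+1}/2 .
\]

\medskip
\noindent\textbf{Step 1:} \emph{The balls at time $s$.}

Since $n\le2$, we have $\|H_{E^h_j}-\lambda^h_j\|_{L^n(\pa E^h_j)}\le C\sqrt\sigma$. Theorem \ref{thm main} gives $N\le C$ disjoint balls $B_R(x_i)$ for which $E^h_j$ satisfies \eqref{inclusions} and \eqref{perimeter} with error $C\eta$. It also gives $|\lambda^h_j|\le C$. For small $h$ it follows from (ii) that $|E^h_j|=\omega_{n+1}$, and so $P(E^h_j)=e^h_j$. Comparing volumes in \eqref{inclusions}, we get $|R-r|\le C\eta$ for $r=N^{-1/(n+1)}$. Then \eqref{perimeter} yields
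\[
\big|e_\infty-(n+1)\omega_{n+1}N^{\frac1{n+1}}\big|\le C\eta .
\]
For small $\sigma$ this forces $N$ to be the integer nearest to $\big(e_\infty/((n+1)\omega_{n+1})\big)^{n+1}$. So $N$ does not depend on $h$, $t$ or $\sigma$. By Lemma \ref{lem push} we may move the centers by at most $C\eta$ so that the balls $B_r(x_i)$ are disjoint, and then
\begin{equation}\label{flow inclusions}
\bigcup_{i=1}^NB_{r-C\eta}(x_i)\subset E^h_j\subset\bigcup_{i=1}^N\overline B_{r+C\eta}(x_i).
\end{equation}

\medskip
\noindent\textbf{Step 2:} \emph{From time $s$ to time $t$.}

By \eqref{flow inclusions} and (iv), $|E^h_m\cap B_1(x_1)|\ge1/C$ for $j\le m\le k$ if $\sigma$ is small. The vector field
\[
X(x)=\frac{x-x_1}{\sqrt{1+|x-x_1|^2}}
\]
and its derivative are bounded, $\Div X>0$ everywhere, and $\Div X\ge1/2$ in $B_1(x_1)$. Hence \eqref{div} gives $|\lambda^h_m|\le C\big(1+\sqrt{D^h_m}\big)$. By (v), the Cauchy--Schwarz inequality and $q\le1/2$,
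\[
h\sum_{m=j+1}^k(1+|\lambda^h_m|)\le C\sqrt\sigma\le C\eta^2 .
\]
Lemma \ref{lem barrier} with $\beta=C\eta$ shows that \eqref{flow inclusions} also holds for $E^h_k$, with a larger $C$.

\medskip
\noindent\textbf{Step 3:} \emph{The limit $h\to0$.}

The centers depend on $h$. They stay bounded, because $B_{r/2}(x_i)\subset E^h_k$ and $E^h_k$ converges in $L^1$ to the set $E_t$ of finite measure. So they converge along a subsequence, and $E_t$ satisfies \eqref{flow inclusions} with the limit centers, up to null sets. Let $F_t$ be the union of the disjoint balls of radius $r$ around these centers. The support of the perimeter measure of $E_t$ lies in the union of the larger closed balls and misses the smaller open ones. Therefore $d_{\pa F_t}\le C\eta$ on $\pa E_t$. It remains to choose $\sigma$ so small that $C\eta\le\eps$.
\end{proof}

\end{document}
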